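\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\act}{{\cal E}}
\newcommand{\pf}{\noindent{\it Proof. }}
\begin{document}
\title{Sharp Topological Bounds for Yang-Mills Fields\\ in Eight Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $SO(N)$ connection on a closed oriented Riemannian eight manifold is shown to satisfy
$$\frac1{(2\pi)^4}\int_M|F|^4\ \ge\ \frac2{45}|p_1^2|+\frac{28}{45}|p_1^2-4p_2| .$$
Together with the bound of Bilge, Dereli and Ko\c cak, this gives the best rank independent constant for every linear combination of the two Pontryagin numbers. Equality forces the field to be either abelian and strongly (anti)self-dual, or the spin connection of a space form. In particular the instanton of Grossman, Kephart and Stasheff is an absolute minimum of $\int|F|^4$ on $S^8$.
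\end{abstract}

\section*{1. Introduction}

We begin with three properties of the Yang-Mills action in four dimensions$^{[1]}$ whose eight dimensional counterparts are the subject of this paper. Notation is collected in the Appendix.

1. The action $\int|F|^2$ is conformally invariant.

2. It is bounded below by a multiple of the only Pontryagin number of the bundle. The best constant is known, and it does not deteriorate as the rank grows.

3. The fields that realise the bound are the (anti)self-dual ones. The basic example is the Levi-Civita connection on a half-spin bundle of $S^4$.

In eight dimensions the first property leads to the action
$$\act=\frac1{(2\pi)^4}\int_M|F|^4 ,$$
and there are two Pontryagin numbers, $p_1^2$ and $p_2$. Quartic actions go back to Tchrakian$^{[2]}$ and to Grossman, Kephart and Stasheff$^{[3]}$. The latter found that the Levi-Civita connection on a half-spin bundle of $S^8$, which we call the GKS instanton, minimises a different functional, the $L^2$ norm of $F\wedge F$. For $\act$ itself, Bilge, Dereli and Ko\c cak$^{[4]}$ proved
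\begin{equation}\label{old}
\act\ge\tfrac23|p_1^2| ,
\end{equation}
and related the case of equality to strongly self-dual 2-forms. This bound gives no information when $p_1^2=0$, as happens for all bundles over $S^8$. Bilge$^{[5]}$ then estimated $p_2$, but the estimate has coefficients of order $N^2$ and contains a term that is not gauge invariant in general. \"Ozdemir and Bilge$^{[6]}$ and Bilge$^{[7]}$ recovered the GKS instanton from extremality conditions on $p_2$, within a class of $SO(8)$ curvatures with strongly self-dual entries. A gap theorem for $\act$ is also known$^{[8]}$, but it concerns solutions of the Yang-Mills equations and its constant is not explicit.

Here we prove that every connection of every rank satisfies
\begin{equation}\label{new}
\act\ge\tfrac2{45}|p_1^2|+\tfrac{28}{45}|p_1^2-4p_2| .
\end{equation}
This is stronger than (\ref{old}) exactly when $|p_1^2-4p_2|>|p_1^2|$. We show that every linear bound in $p_1^2$ and $p_2$ that holds for all ranks follows from (\ref{old}) and (\ref{new}). We also describe the fields that realise (\ref{new}), and we find the infimum of $\act$ on every bundle of rank $N\ge9$ over $S^8$.

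The proof uses triality to express the Pontryagin densities through the values of $F$ on $su(2)$ subalgebras of $so(8)$. On these we use a refinement of the commutator inequality of Bourguignon and Lawson$^{[9]}$.

\section*{2. Commutators and an eigenvalue estimate}

In this section $N$ is taken to be even, which can be arranged by adding a zero row and column. Bourguignon and Lawson (Lemma 2.30 of [9]) proved that
\begin{equation}\label{BL}
|[x,y]|^2\le2|x|^2|y|^2,\qquad x,y\in so(N).
\end{equation}
For nonzero $x,y$, equality holds only if they are orthogonal elements of $\Lambda^2_+W$ for some oriented 4-plane $W\subset{\bf R}^N$. We need a version that records where $y$ must be concentrated for the commutator to be large.

\begin{lemma}
Let $x\in so(N)$, $|x|=1$. There is a symmetric matrix $S$ with $0\le S\le I$ and $\frac12\tr S^2\le\tr(Sx^Tx)$ such that, for every $y\in so(N)$ with $|y|=1$,
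$$|[x,y]|^2\le\tr(Sy^Ty),\qquad |[x,y]|^4\le\tr S^2 .$$
\end{lemma}

\pf Bring $x$ to block diagonal form, with invariant planes $V_a$ and eigenvalues $\pm i\lambda_a$, where $\lambda_1\ge\lambda_2\ge\dots\ge0$ and $\sum\lambda_a^2=1$. We first find $s_a\in[0,1]$ with
\begin{equation}\label{weights}
(\lambda_a+\lambda_b)^2\le s_a+s_b\quad(a\ne b),\qquad \sum s_a^2\le2\sum s_a\lambda_a^2 .
\end{equation}
If $\lambda_1^2\le\frac12$, take $s_a=2\lambda_a^2$. If $\lambda_1=1$, take $s_1=1$ and all other $s_b=0$. In the remaining case put $\eta^2=1-\lambda_1^2\in(0,\frac12)$, and take $s_1=1$ and $s_b=\lambda_b^2/\eta^2$ for $b\ge2$. For $a,b\ge2$ the first condition holds because $s_b\ge2\lambda_b^2$. For $a=1$ it is the Schwarz inequality
$$(\lambda_1+\lambda_b)^2\le(\lambda_1^2+\eta^2)(1+\lambda_b^2/\eta^2).$$
The second condition reads $(1-2\eta^2)\sum_{b\ge2}s_b^2\le1-2\eta^2$, which holds because $\sum_{b\ge2}s_b=1$.

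Let $S$ equal $s_a$ on $V_a$. The second condition in (\ref{weights}) says that $\frac12\tr S^2\le\tr(Sx^Tx)$. The operator ${\rm ad}\,x$ vanishes on $\Lambda^2V_a$, and it preserves $V_a\wedge V_b$, where its norm is $\lambda_a+\lambda_b$. If $y^{ab}$ is the component of $y$ in $V_a\wedge V_b$, then
$$|[x,y]|^2\le\sum_{a<b}(s_a+s_b)|y^{ab}|^2\le\tr(Sy^Ty).$$
The last assertion follows from the first of these inequalities and $(s_a+s_b)^2\le2s_a^2+2s_b^2\le\tr S^2$. $\Box$

\medskip
Let $K=\sum k_i\,x_i\otimes x_i$ and $K'=\sum l_j\,y_j\otimes y_j$ be symmetric operators on the Euclidean space $so(N)$. Define
$$R(K)=\sum k_i\,x_i^Tx_i,\qquad \Xi(K,K')=\sum k_il_j\,|[x_i,y_j]|^2,\qquad \Xi(K)=\Xi(K,K).$$
These expressions do not depend on the way $K$ and $K'$ are written. Here $R(K)$ is a symmetric $N\times N$ matrix with $\tr R(K)=2\tr K$. If $K,K'\ge0$, then $R(K)\ge0$ and $\Xi(K,K')\ge0$.

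Now let $H\ge0$ have rank at most three, and let $\sigma(H)$ be the second elementary symmetric function of its eigenvalues. Applying (\ref{BL}) to its eigenvectors gives the estimate familiar from four dimensional gauge theory,
\begin{equation}\label{three}
\Xi(H)\le4\sigma(H)\le\tfrac43(\tr H)^2\le4\tr H^2 .
\end{equation}
Hence $\delta(H)=12(\tr H)^2-9\Xi(H)$ is nonnegative. If $H\neq0$ and $\delta(H)=0$, then $R(H)$ has rank four, however large $N$ may be. The next lemma is a quantitative substitute for this fact. For $\kappa>0$ define a concave nondecreasing function on ${\bf R}$ by
$$f_\kappa(r)=\kappa r-r^2\quad(r\le\kappa/2),\qquad f_\kappa(r)=\kappa^2/4\quad(r\ge\kappa/2).$$

\begin{lemma}
If $H\ge0$ has rank at most three and $\kappa>0$, then
$$14\tr f_\kappa(R(H))<\tfrac{49}3\kappa^2+\delta(H).$$
\end{lemma}

\pf The case $H=0$ is clear. Otherwise scale $H$ and $\kappa$ together so that $\tr H=1$. Write $R=R(H)$ and $\Xi(H)=\frac43\theta$, so that $0\le\theta\le1$. We have to show that
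\begin{equation}\label{goal}
\tr f_\kappa(R)<\tfrac76\kappa^2+\tfrac67(1-\theta).
\end{equation}
A symmetric $3\times3$ matrix is orthogonally conjugate to one with constant diagonal. We can therefore write $H=\frac13\sum_{i=1}^3x_i\otimes x_i$ with unit vectors $x_i$, not necessarily orthogonal. The mean of $|[x_i,x_j]|^2$ over $i\ne j$ is $2\theta$, so after relabelling
$$|[x_1,x_2]|^2+|[x_1,x_3]|^2\ge4\theta .$$
Let $S$ be the matrix of Lemma 1 for $x_1$, and put $\mu=\frac14\tr S^2$. That lemma gives
$$\tr(SR)\ge\tfrac13(2\mu+4\theta),\qquad \mu\ge\theta^2\ge1-2(1-\theta).$$

For $0\le s\le1$, the tangent line at $r=\kappa s/2$ gives $f_\kappa(r)\le\kappa(1-s)r+\kappa^2s^2/4$. Let $0\le\ell\le\kappa$. Work in an eigenbasis of $R$ and take for $s$ the diagonal entries of $(\ell/\kappa)S$. Summing, we obtain
\begin{equation}\label{ell}
\tr f_\kappa(R)\le2\kappa-\ell\tr(SR)+\ell^2\mu\le2\kappa-\tfrac43\ell\theta-\mu\ell\left(\tfrac23-\ell\right).
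\end{equation}

If $\kappa\ge\frac23$, take $\ell=\frac23$. The right side of (\ref{ell}) becomes $2\kappa-\frac89\theta$. Since $2\kappa\le\frac76\kappa^2+\frac67$ and $\frac89>\frac67$, this proves (\ref{goal}) for $\theta>0$. For $\theta=0$ use instead $\tr f_\kappa(R)<\kappa\tr R=2\kappa$.

If $\kappa<\frac23$, take $\ell=\kappa$ and insert the lower bound for $\mu$. This gives
$$\tr f_\kappa(R)\le\kappa^2+(1-\theta)\left(\tfrac83\kappa-2\kappa^2\right).$$
The maximum of $\frac83\kappa-\frac{13}6\kappa^2$ is $\frac{32}{39}<\frac67$. Hence $(1-\theta)(\frac83\kappa-2\kappa^2-\frac67)<\frac16\kappa^2$, and (\ref{goal}) follows. $\Box$

\begin{lemma}
Let $h_1,\dots,h_4\ge0$ be operators on $so(N)$ of rank at most three. Put $K=h_1-h_2$ and $K'=h_3-h_4$. Then
\begin{equation}\label{easy}
\Xi(K)\le4\tr K^2
\end{equation}
and
\begin{multline}\label{local}
13\,\Xi(K)+13\,\Xi(K')+6(\tr K-\tr K')^2\\
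\le14\tr\big(R(K-K')^2\big)+12\tr K^2+12\tr K'^2+40\sum_{j=1}^4\sigma(h_j).
\end{multline}
Write $K=H_1-H_2$ and $K'=H_3-H_4$ for the decompositions into positive and negative parts. If equality holds in (\ref{local}), then $\tr K=\tr K'$, and $\delta(H_j)=0$ and $\sigma(H_j)=\sigma(h_j)$ for all $j$.
\end{lemma}

\pf By the min-max principle, the ordered eigenvalues of $H_j$ are at most those of $h_j$. So $H_j$ has rank at most three and $\sigma(H_j)\le\sigma(h_j)$. Also $\Xi(K)\le\Xi(H_1)+\Xi(H_2)$ and $\tr K^2=\tr H_1^2+\tr H_2^2$, and similarly for $K'$. Thus (\ref{easy}) follows from (\ref{three}).

For $H=H_j$ we have
$$12\tr H^2+40\sigma(H)-13\Xi(H)=\delta(H)+4\big(4\sigma(H)-\Xi(H)\big)\ge\delta(H).$$
Put $t=\tr K-\tr K'$ and $Y=R(K-K')$. The right side of (\ref{local}) exceeds the left side by at least
$$14\tr Y^2-6t^2+\sum_j\delta(H_j)+40\sum_j\big(\sigma(h_j)-\sigma(H_j)\big).$$
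If $t=0$, all the assertions follow. By symmetry it remains to show that this expression is strictly positive when $t>0$.

We have $\tr Y=2t$ and $Y\le R(H_1)+R(H_4)$. Rotfel'd's inequality$^{[10]}$ states that $\tr f(A+B)\le\tr f(A)+\tr f(B)$ when $A,B\ge0$ and $f$ is concave and nonnegative on $[0,\infty)$ with $f(0)=0$. Since $f_\kappa$ is also nondecreasing and $\kappa r-r^2\le f_\kappa(r)$,
$$2\kappa t-\tr Y^2\le\tr f_\kappa(Y)\le\tr f_\kappa(R(H_1))+\tr f_\kappa(R(H_4)).$$
Lemma 2 now gives
$$28\kappa t-\tfrac{98}3\kappa^2<14\tr Y^2+\delta(H_1)+\delta(H_4).$$
For $\kappa=\frac37t$ the left side is $6t^2$. $\Box$

\section*{3. A lower bound with both Pontryagin numbers}

We work at one point of $M$, so that $F\in\Lambda^2{\bf R}^8\otimes so(N)$. The densities of $p_1^2$ and $p_1^2-4p_2$ are, up to the factor $(2\pi)^{-4}$,
$$X=*P_1^2,\qquad Z=*(P_1^2-4P_2)=*(\tr F^4-P_1^2).$$

For four skew symmetric matrices $x_1,\dots,x_4$ of any size, put
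$$\begin{array}{ll}
d_1=\langle x_1,x_2\rangle\langle x_3,x_4\rangle,\qquad&c_1=\tr(x_1x_3x_2x_4),\\
d_2=\langle x_1,x_3\rangle\langle x_2,x_4\rangle,&c_2=\tr(x_1x_2x_3x_4),\\
d_3=\langle x_1,x_4\rangle\langle x_2,x_3\rangle,&c_3=\tr(x_1x_2x_4x_3).
\end{array}$$
The arguments paired in $d_i$ stand opposite each other in $c_i$. Each trace is invariant under cyclic shifts and under reversal, so a permutation of the arguments permutes the $d_i$ and the $c_i$ in the same way. Expansion in components gives
\begin{equation}\label{wedge}
\langle[x_1,x_2],[x_3,x_4]\rangle=c_3-c_2,\qquad
w:=\langle x_1\wedge x_2,x_3\wedge x_4\rangle=d_2+d_3-c_1,
\end{equation}
where $x_1\wedge x_2$ is the 4-form obtained by regarding the matrices as 2-forms. On $\g=so(8)$ there is also the symmetric form $\varepsilon=*(x_1\wedge x_2\wedge x_3\wedge x_4)$.

By triality$^{[11]}$, a half-spin representation is an isometric Lie algebra isomorphism $\rho:\Lambda^2{\bf R}^8\to\g$. In suitable bases it sends $\omega=\sum\lambda_ae^{2a-1}\wedge e^{2a}$ to the block diagonal matrix $y$ with entries
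$$\begin{array}{ll}
y_1=\frac12(\lambda_1+\lambda_2+\lambda_3+\lambda_4),\quad&y_2=\frac12(\lambda_1+\lambda_2-\lambda_3-\lambda_4),\\[1mm]
y_3=\frac12(\lambda_1-\lambda_2+\lambda_3-\lambda_4),&y_4=\frac12(\lambda_1-\lambda_2-\lambda_3+\lambda_4).
\end{array}$$
The other half-spin representation $\tilde\rho$ is obtained by composing with a reflection, which changes the sign of $\lambda_4$. We have $*\omega^4=24\prod\lambda_a$, $\tr y^4=2\sum y_a^4$ and
$$16\prod\lambda_a=2\sum y_a^4-\Big(\sum y_a^2\Big)^2+8\prod y_a .$$
Every 2-form is conjugate to such an $\omega$. Polarising, we find that for $x_i=\rho(\omega_i)$
\begin{equation}\label{vol}
\Omega:=*(\omega_1\wedge\omega_2\wedge\omega_3\wedge\omega_4)=\tfrac12(c_1+c_2+c_3-d_1-d_2-d_3+\varepsilon).
\end{equation}
The same substitution gives the standard identity
\begin{equation}\label{chiral}
\tr\rho(\omega)^4-\tr\tilde\rho(\omega)^4=*\omega^4 .
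\end{equation}

Regard $F$ as a linear map $\Lambda^2{\bf R}^8\to so(N)$ and put $\Phi=F\circ\rho^{-1}$. Let $\xi_1,\dots,\xi_{28}$ be an orthonormal basis of $\g$. For 4-linear forms $L$ on $\g$ and $L'$ on $so(N)$ define
$$[L|L']=\sum_{i,j,k,l}L(\xi_i,\xi_j,\xi_k,\xi_l)\,L'(\Phi\xi_i,\Phi\xi_j,\Phi\xi_k,\Phi\xi_l).$$
By the permutation symmetry, the forms above produce only ten numbers. With $i\ne j$ they are
$$\begin{array}{lllll}
n=[d_i|d_i],&A=[c_i|c_i],&C'=[d_i|c_i],&D'=[c_i|d_i],&U=[\varepsilon|d_i],\\
q=[d_i|d_j],&B=[c_i|c_j],&C=[d_i|c_j],&D=[c_i|d_j],&V=[\varepsilon|c_i].
\end{array}$$
In particular $n=|F|^4$ and $q=\tr(\Phi^T\Phi)^2$. We shall use the combinations
$$\begin{array}{ll}
u_+=2D-n,&J=A-B-C+C',\\
u_-=2q-D'-U,\qquad&v=C+C'-B-V,\\
u_0=2q-D'+U,&m=2D+2D'-2B-2q+C'.
\end{array}$$

\begin{lemma}
We have $m\ge0$ and
\begin{equation}\label{XZ}
2X=u_+-u_-,\qquad 2Z=n+2q+J-m-v-u_0 .
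\end{equation}
If $\Phi$ is replaced by $F\circ\tilde\rho^{-1}$, then $n$, $q$ and $J$ are unchanged and $u_+$ becomes $u_-$.
\end{lemma}

\pf Since $F=\sum\rho^{-1}(\xi_i)\otimes\Phi\xi_i$, equation (\ref{vol}) gives
\begin{align*}
2X&=2[\Omega|d_1]=D'+2D-n-2q+U,\\
2*\tr F^4&=2[\Omega|c_2]=A+2B-C'-2C+V .
\end{align*}
Substituting the definitions yields (\ref{XZ}).

Next, $m=[c_2+c_3-d_1|w]$. On $so(8)$ we have $c_2+c_3-d_1=\frac12\tr(\{x_1,x_2\}_0\{x_3,x_4\}_0)$, where $\{\ ,\ \}_0$ is the traceless part of the anticommutator. So this form and $w$ both give Gram matrices indexed by pairs of basis elements. The number $m$ is the trace of their product, hence $m\ge0$.

The replacement composes $\Phi$ with an isometric automorphism of $\g$. This preserves the $d_i$ and, by (\ref{wedge}), also $c_3-c_2$. Hence it preserves $n$, $q$, $C$, $C'$, $A-B$ and $D-D'$. Mark the new values with a tilde. Polarising (\ref{chiral}) and pairing with $d_1$ gives
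$$\tfrac13(2D+D')-\tfrac13(2\tilde D+\tilde D')=X .$$
Therefore $\tilde D=D-X$ and $\tilde u_+=u_+-2X=u_-$. $\Box$

\medskip
We now connect these numbers with Section 2. Choose an oriented orthonormal frame of the space ${\bf R}^8$ on which $\g$ acts. Its 70 coordinate 4-planes form 35 complementary pairs $\{W,W'\}$, which we orient so that $W\oplus W'$ is positive. Let $\Pi_W^\pm$ be the orthogonal projections of $\g$ onto the subalgebras $\Lambda^2_\pm W\cong su(2)$, and put
$$h_W^\pm=\Phi\,\Pi_W^\pm\,\Phi^T,\qquad K_W=h_W^+-h_W^- .$$
The operators $h_W^\pm$ are nonnegative and have rank at most three.

\begin{lemma}
In every frame,
$$\sum_W\Xi(K_W)=J,\qquad \sum_W\tr K_W^2=\tfrac12n+q-\tfrac12u_+,$$
$$\sum_{\{W,W'\}}\tr\big(R(K_W-K_{W'})^2\big)=v,$$
$$\sum_{\{W,W'\}}(\tr K_W-\tr K_{W'})^2=u_-,\qquad \sum_{\{W,W'\}}(\tr K_W+\tr K_{W'})^2=u_0 .$$
The mean of $40\sum_W\big(\sigma(h_W^+)+\sigma(h_W^-)\big)$ over all oriented frames is
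\begin{equation}\label{mean}
16(n-q)+14(D-D')=23n-44q+7(u_++u_-+u_0).
\end{equation}
\end{lemma}

\pf The bilinear form $\tau_W(x_1,x_2)=\langle(\Pi_W^+-\Pi_W^-)x_1,x_2\rangle$ is the component of the 4-form $x_1\wedge x_2$ along $W$. Hence
$$\sum_W\tau_W\otimes\tau_W=w,\qquad\sum_{\{W,W'\}}(\tau_W\pm\tau_{W'})\otimes(\tau_W\pm\tau_{W'})=w\pm\varepsilon .$$
Moreover $K_W=\sum\tau_W(\xi_i,\xi_j)\,\Phi\xi_i\otimes\Phi\xi_j$ and $|[x,y]|^2=\tr(x^2y^2)-\tr(xyxy)$. The five sums are therefore, in order,
$$[w|c_2-c_1],\quad[w|d_2],\quad[w-\varepsilon|c_2],\quad[w-\varepsilon|d_1],\quad[w+\varepsilon|d_1].$$
They have the stated values because (\ref{wedge}) gives
$$[w|c_1]=2C-A,\qquad[w|c_2]=C+C'-B,$$
$$[w|d_1]=2q-D',\qquad[w|d_2]=n+q-D .$$

For the mean we use the exterior square $\Lambda^2\g$ of the vector space $\g$. Let $G$ be the operator induced on it by $\Phi^T\Phi$, and let $b:\Lambda^2\g\to\g$ be the bracket. The standard basis of $\g$ contains 168 noncommuting pairs, each with a unit commutator, so $bb^T=6I$ by Schur's lemma. The kernel of $b$ is the irreducible representation of dimension 350.$^{[12]}$ In an eigenbasis of $\Phi^T\Phi$ one sees that
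$$\tr G=\tfrac12(n-q),\qquad\tr(b^Tb\,G)=\tfrac12(D-D').$$

An orthonormal basis of $\Lambda^2_\pm W$ determines three unit bivectors $\zeta\in\Lambda^2\g$, and $\sigma(h_W^\pm)$ is the sum of the three numbers $\langle G\zeta,\zeta\rangle$. A frame gives 420 such bivectors. Each has $|b\zeta|^2=2$, so its components in $(\ker b)^\perp$ and $\ker b$ have squared norms $\frac13$ and $\frac23$. By Schur's lemma, the mean of $\sum\zeta\otimes\zeta$ is $140/28=5$ on the first space and $280/350=\frac45$ on the second. Thus it equals
\begin{equation}\label{schur}
\tfrac45I+\tfrac7{10}b^Tb .
\end{equation}
Taking the trace against $40G$ gives the left side of (\ref{mean}). The right side follows from $u_++u_-+u_0=2(D-D')+4q-n$. $\Box$

\begin{theorem}
For every $N$ and every $F\in\Lambda^2{\bf R}^8\otimes so(N)$,
\begin{equation}\label{point}
28|Z|+2|X|\le45|F|^4 .
\end{equation}
Consequently (\ref{new}) holds for every $SO(N)$ connection on a closed oriented Riemannian eight manifold.
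\end{theorem}

\pf Reversing the orientation changes the signs of $X$ and $Z$, so we may assume $Z\ge0$. Apply (\ref{local}) to $K_W$ and $K_{W'}$, sum over the 35 pairs, and average over frames. By Lemma 5,
$$13J+6u_-\le14v+(6n+12q-6u_+)+23n-44q+7(u_++u_-+u_0),$$
that is,
\begin{equation}\label{J13}
13J\le14v+29n-32q+u_++u_-+7u_0 .
\end{equation}
Summing (\ref{easy}) over $W$ gives $J\le2n+4q-2u_+$. The same inequality holds for $F\circ\tilde\rho^{-1}$, so by Lemma 4
\begin{equation}\label{J1}
J\le2n+4q-2\max(u_+,u_-).
\end{equation}
We add (\ref{J13}) and (\ref{J1}) and use $|u_+-u_-|=2|X|$:
$$14J\le14v+31n-28q-2|X|+7u_0 .$$
Substitution in (\ref{XZ}) gives
\begin{equation}\label{rem}
28Z+2|X|\le45n-14m-7u_0 .
\end{equation}
Here $m\ge0$ by Lemma 4 and $u_0\ge0$ by Lemma 5. This proves (\ref{point}), and (\ref{new}) follows by integration. $\Box$

\medskip
Two examples show that the constants cannot be improved.

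\medskip
\noindent{\bf The GKS instanton.} On a half-spin bundle of the unit sphere $S^8$ the curvature is $\rho$, up to a conventional sign, so we may take $\Phi=I$. Then $n=784$, $q=28$ and $K_W=\Pi_W^+-\Pi_W^-$. Thus $\tr K_W=0$, $R(K_W)=0$, $\tr K_W^2=6$ and $\Xi(K_W)=24$. Lemma 5 gives $J=1680$ and $v=u_0=u_-=u_+=0$. The pairing is symmetric when $\Phi=I$, so
$$m=[w|c_2+c_3-d_1]=\sum_W\Big(2\tr\big(R(K_W)^2\big)-(\tr K_W)^2\Big)=0 .$$
Hence $X=0$ and $Z=1260$, and (\ref{point}) is an equality. Since ${\rm vol}\,S^8=32\pi^4/105$,
$$\act=\tfrac{224}{15},\qquad p_1^2=0,\qquad p_2=-6 .$$
The other half-spin bundle has the same action and $p_2=6$.

\medskip
\noindent{\bf Strongly self-dual abelian fields.} On the torus ${\bf R}^8/{\bf Z}^8$ take the $SO(2)$ bundle with curvature form $2\pi\sum_{a=1}^4dx^{2a-1}\wedge dx^{2a}$. The sum of $r$ copies has
$$\act=16r^2,\qquad p_1^2=24r^2,\qquad p_2=12r(r-1).$$
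For $r=1$ both (\ref{old}) and (\ref{new}) are equalities.

\medskip
Adding trivial bundles to these examples shows that neither coefficient in (\ref{new}) can be increased, with the other one kept, for any $N\ge8$. We also obtain the complete list of linear bounds.

\begin{corollary}
For all real $\beta,\gamma$,
$$|\beta p_1^2+\gamma p_2|\le\max\left\{\tfrac32|\beta|,\ \tfrac34|2\beta+\gamma|,\ \tfrac{45}{112}|\gamma|\right\}\act ,$$
and no smaller constant is valid for all manifolds and all ranks. In particular $|p_2|\le\frac34\act$ is sharp.
\end{corollary}

\pf We may assume $\act>0$. By (\ref{old}) and (\ref{new}), the point $(p_1^2,p_2)/\act$ lies in the hexagon with vertices
$$\pm\left(\tfrac32,0\right),\qquad\pm\left(\tfrac32,\tfrac34\right),\qquad\pm\left(0,\tfrac{45}{112}\right).$$
A linear function takes its maximum at a vertex. With the two choices of orientation, the torus gives the first pair of vertices for $r=1$ and the second pair in the limit $r\to\infty$. The sphere gives the third pair. $\Box$

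\section*{4. Fields that realise the bound}

\begin{proposition}
A nonzero $F$ gives equality in (\ref{point}) if and only if it is of one of the following types.

(a) $F=\omega\otimes z$, where $\omega$ is strongly self-dual or strongly anti-self-dual and $z\in so(N)$ has rank two.

(b) $F$ is a real multiple of a half-spin representation of $\Lambda^2{\bf R}^8$ on an eight dimensional subspace of ${\bf R}^N$, extended by zero on the orthogonal complement.
\end{proposition}

\pf Both types give equality, by the examples above. Conversely, suppose that equality holds, with $Z\ge0$. Then $u_0=0$ by (\ref{rem}). Also (\ref{J13}) is an equality, so by continuity (\ref{local}) is an equality for every pair in every frame. Lemmas 3 and 5 give $u_-=0$, and hence $\tr K_W=0$ for all $W$.

Let $h$ be one of the $h_W^\pm$, and let $H$ be the corresponding part of $K_W$. Since $\delta(H)=0$, (\ref{three}) shows that either $H=0$ or $H$ has three equal positive eigenvalues. We also have $\sigma(h)=\sigma(H)$. So $\sigma(h)=0$ in the first case. In the second case $h$ has the same eigenvalues as $H$, because its eigenvalues dominate those of $H$. In both cases
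$$\sigma(h)\,\big((\tr h)^2-3\sigma(h)\big)=0 .$$
The subalgebras $\Lambda^2_\pm W$ form a single orbit of the connected group $SO(8)$, and both factors are real analytic on this orbit. Hence one of them vanishes identically.

Suppose the first factor vanishes. Since (\ref{schur}) is positive definite, $G=0$. So $\Phi$ has rank one, and $F=\omega\otimes z$ with $|z|=1$. Then $X=*\omega^4$ and $Z=(\tr z^4-1)X$. We have $|X|\le\frac32|\omega|^4$, with equality only when all $|\lambda_a|$ agree. We also have $0<\tr z^4\le2$, with equality only when $z$ has rank two. Equality in (\ref{point}) therefore gives (a).

Suppose the second factor vanishes. Then each $h_W^\pm$ has the same eigenvalues as the corresponding part of $K_W$. Computing $\tr K_W^2$ in two ways gives $\tr(h_W^+h_W^-)=0$. So $h_W^+$ and $h_W^-$ have orthogonal ranges, and they are the positive and negative parts of $K_W$. Their traces agree, so $\Phi$ is a multiple of an isometry on $\Lambda^2W$. Any two decomposable elements of $\g$ lie in a common $\Lambda^2W$. Hence, after scaling, $\Phi$ is an isometry on all of $\g$.

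Now $\delta(h_W^\pm)=0$ says that the images of an orthonormal basis of $\Lambda^2_\pm W$ give equality in (\ref{BL}) pairwise. So $\Phi$ maps $\Lambda^2_\pm W$ isometrically onto the self-dual forms of an oriented 4-plane in ${\bf R}^N$. Such an isometry preserves the bracket up to sign, and by connectedness the sign is the same for all these subalgebras. After replacing $\Phi$ by $-\Phi$ if necessary, the alternating map $[\Phi x,\Phi y]-\Phi[x,y]$ vanishes on all the bivectors $\zeta$ of Lemma 5. They span $\Lambda^2\g$, because (\ref{schur}) is invertible.

Thus a multiple of $F$ is an isometric representation of $so(8)$, so it has the Dynkin index of the vector representation. This is the smallest nonzero index, and among irreducible representations it belongs only to the vector and the two half-spin representations$^{[12]}$. Our representation is therefore one of these three plus a trivial one. For the vector representation the entries of $F$ are multiples of $e^a\wedge e^b$, so $F^2=0$ and $X=Z=0$. This leaves (b). $\Box$

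\medskip
The Bianchi identity turns this algebraic statement into a geometric one.

\begin{theorem}
Let $(M,g)$ be closed and connected, and let a nonflat connection on $E$ give equality in (\ref{new}). Then one of the following holds.

(a) Near every point where $F\ne0$ we have $F=\omega\otimes z$, where $\omega$ is closed and strongly (anti)self-dual, and $z$ is parallel of rank two.

(b) The metric $g$ is conformal to a metric $\hat g$ of constant curvature $\pm1$. The bundle $E$ is the orthogonal sum, with connection, of a flat bundle and a bundle which is locally a half-spin bundle of $\hat g$ with its Levi-Civita connection.
\end{theorem}

\pf Equality holds in (\ref{point}) at every point. The ratio $q/n$ equals $1$ for type (a) and $1/28$ for type (b). So the type is constant on each component $O$ of the open set where $F\ne0$.

For type (a) write locally $F=\omega\otimes z$ with $|z|=1$. Since $\nabla z$ is orthogonal to $z$, the Bianchi identity splits into $d\omega=0$ and $\omega\wedge\nabla z=0$. As $\omega$ is nondegenerate, $\nabla z=0$.

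Suppose now that some component $O$ has type (b). Over $O$ write $E=E_0\oplus E_1$, where $E_1$ is the common kernel of the curvature and $E_0$ is its orthogonal complement. For a section $s$ of $E_1$ the Bianchi identity gives $F\wedge\nabla s=0$. In terms of gamma matrices, the $E_0$ component $\chi$ of $\nabla s$ then satisfies
$$\gamma_i\gamma_j\chi_k+\gamma_j\gamma_k\chi_i+\gamma_k\gamma_i\chi_j=0$$
for distinct $i,j,k$. Multiplication by $\gamma_k\gamma_j\gamma_i$ gives $\gamma_i\chi_i+\gamma_j\chi_j+\gamma_k\chi_k=0$ for all such triples, so $\chi=0$. Hence the splitting is parallel and $E_1$ is flat.

Put $\hat g=(|F|/\sqrt{28})\,g$ on $O$. For one choice of sign, $\pm F$ is an isomorphism of Lie algebra bundles from $so(TO,\hat g)$ onto $so(E_0)$. Use it to transport the connection. All derivations of $so(8)$ are inner, so the result is induced by a $\hat g$-metric connection on $TO$. In an orthonormal coframe $\theta^i$ its curvature is $\pm\theta^i\wedge\theta^j$.

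The Bianchi identity for this connection says that its torsion forms satisfy $T^i\wedge\theta^j=\theta^i\wedge T^j$. Wedging with $\theta^i$ and varying $j$ gives $T^i\wedge\theta^i=0$. So $T^i=\theta^i\wedge\alpha_i$, where $\alpha_i$ has no $\theta^i$ component. Then $\theta^i\wedge\theta^j\wedge(\alpha_i+\alpha_j)=0$, which means $\alpha_{ik}+\alpha_{jk}=0$ for distinct $i,j,k$. Hence all $\alpha_i$ vanish. The connection is therefore the Levi-Civita connection, and $\hat g$ has constant curvature $\pm1$. The isomorphism of Lie algebra bundles is parallel, and it is induced by an isometry from a local half-spin bundle to $E_0$ that is unique up to sign. So this isometry is parallel too.

It remains to show that $O=M$. Write $\hat g=\phi^{-2}g$, and let $\Sigma$ be the Schouten tensor of $g$. Since $\hat g$ is Einstein, there is a function $\psi$ on $O$ such that$^{[13]}$
$$\nabla d\phi=-\phi\,\Sigma-\psi\,g,\qquad d\psi=\Sigma(\nabla\phi,\cdot).$$
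Along a curve this is a linear differential system for $(\phi,d\phi,\psi)$, with coefficients that are smooth on all of $M$. If $O\ne M$, take a shortest geodesic from a point of $O$ to $M\setminus O$. Then $\phi$ stays bounded along it. But $F$ vanishes at its endpoint, so $\phi\to\infty$, a contradiction. $\Box$

\medskip
Over $S^8$ we have $p_1^2=0$ and $p_2=6k$ for an integer $k$.$^{[14]}$ For $N\ge9$ this integer classifies $SO(N)$ bundles, since $\pi_7(SO(N))={\bf Z}$.

\begin{corollary}
On a bundle of any rank over the round $S^8$ with $p_2=6k$, every connection satisfies
$$\int_{S^8}|F|^4\ge\frac{3584\,\pi^4}{15}\,|k| .$$
For $N\ge9$ the right side is the infimum over all connections. For $k\ne0$, equality holds exactly for the conformal images of the GKS instanton plus a trivial connection, up to gauge equivalence. In particular it never holds for $|k|\ge2$.
\end{corollary}

\pf The inequality is (\ref{new}). In case of equality $\int|X|=|\int X|=0$, which excludes points of type (a). So for $k\ne0$ we are in case (b) of Theorem 2. Since $S^8$ is closed and simply connected, $\hat g$ is the pull-back of the round metric by a conformal map. For the same reason the flat summand is trivial, and the local identifications with a half-spin bundle fit together. Conversely, these connections give equality by conformal invariance.

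To find the infimum, write the GKS instanton in radial gauge about a point. The connection form is then $O(r)$, where $r$ is the distance to the point. Cutting it off between $r=\epsilon$ and $r=2\epsilon$ keeps the curvature bounded, so the action changes by $O(\epsilon^8)$. The new connection is trivial on a ball. After a conformal transformation it is trivial outside any prescribed small ball. Now place $|k|$ copies of the appropriate chirality in disjoint balls. This gives a connection on the bundle with $p_2=6k$ whose action tends to the stated value as $\epsilon\to0$. $\Box$

\section*{5. Conclusion}

The quartic action of an $SO(N)$ connection in eight dimensions satisfies
$$\frac1{(2\pi)^4}\int_M|F|^4\ge\max\left\{\tfrac23|p_1^2|,\ \tfrac2{45}|p_1^2|+\tfrac{28}{45}|p_1^2-4p_2|\right\}.$$
The first entry is the bound of [4] and the second is the one proved here. Together they contain every linear bound in the Pontryagin numbers that holds for all ranks. The second entry is realised both by a strongly self-dual abelian field and by the GKS instanton, so these two kinds of self-duality are the two cases of equality in a single estimate.

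On $S^8$ the least action for $N\ge9$ grows linearly with the charge, as it does on $S^4$. In contrast with four dimensions, there are no minimising multi-instantons.

The vertices $\pm(\frac32,\frac34)$ of the hexagon are reached only in the limit $N\to\infty$. For a fixed rank, the best constants in the directions governed by these vertices are not determined here.

\section*{Appendix: Notation and Conventions}

We identify $so(N)$ with $\Lambda^2{\bf R}^N$ and use the inner product
$$\langle x,y\rangle=-\tfrac12\tr(xy)=\sum_{a<b}x_{ab}y_{ab}.$$
The symbol $x\otimes x$ denotes the operator $y\mapsto\langle x,y\rangle x$, and $T$ as a superscript denotes the adjoint. In any exterior power, the ordered products of an orthonormal basis are orthonormal. For symmetric operators, $K\le K'$ means that $K'-K$ is positive semidefinite.

Following [4], a 2-form on ${\bf R}^8$ is strongly self-dual if it equals $\lambda\sum_{a=1}^4e^{2a-1}\wedge e^{2a}$ in some oriented orthonormal coframe. It is strongly anti-self-dual if this holds for the opposite orientation.

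Throughout, $M$ is a closed oriented Riemannian eight manifold and $E$ is a real vector bundle of rank $N$ with a smooth metric connection. No field equation is assumed. In orthonormal frames the curvature is $F=\sum_{\mu<\nu}F_{\mu\nu}\,e^\mu\wedge e^\nu$ with $F_{\mu\nu}\in so(N)$, and
$$|F|^2=\sum_{\mu<\nu}|F_{\mu\nu}|^2 .$$
The quantity $(F,F)$ of [4] equals $2|F|^2$. Powers of $F$ are matrix products in which the entries are multiplied as forms. The Pontryagin forms and numbers are
$$P_1=-\tfrac12\tr F^2,\qquad P_2=\tfrac12P_1^2-\tfrac14\tr F^4,$$
$$p_1^2=\frac1{(2\pi)^4}\int_MP_1^2,\qquad p_2=\frac1{(2\pi)^4}\int_MP_2 .$$
In this notation the inequality $(F,F)^2\ge\frac23(\tr F^2,\tr F^2)$ of [4] reads $|P_1|^2\le\frac32|F|^4$, and it implies (\ref{old}).

\section*{References}
\begin{description}
\item[{[1]}] S.K.Donaldson, P.B.Kronheimer, {\bf The Geometry of Four-Manifolds} (Clarendon, Oxford, 1990)
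\item[{[2]}] D.H.Tchrakian, J. Math. Phys. {\bf 21} (1980) 166
\item[{[3]}] B.Grossman, T.W.Kephart, J.D.Stasheff, Commun. Math. Phys. {\bf 96} (1984) 431; erratum {\bf 100} (1985) 311
\item[{[4]}] A.H.Bilge, T.Dereli, \c S.Ko\c cak, Lett. Math. Phys. {\bf 36} (1996) 301, hep-th/9603001
\item[{[5]}] A.H.Bilge, {\it Self-duality in dimensions $2n>4$: equivalence of various definitions, and an upper bound for $p_2$}, dg-ga/9604002
\item[{[6]}] F.\"Ozdemir, A.H.Bilge, ARI {\bf 51} (1999) 247
\item[{[7]}] A.H.Bilge, J. Phys. Conf. Ser. {\bf 670} (2016) 012011
\item[{[8]}] P.M.N.Feehan, {\it Energy gap for Yang-Mills connections, II: Arbitrary closed Riemannian manifolds}, arXiv:1502.00668
\item[{[9]}] J.-P.Bourguignon, H.B.Lawson, Commun. Math. Phys. {\bf 79} (1981) 189
\item[{[10]}] R.Bhatia, {\bf Matrix Analysis} (Springer, 1997), Chapter IV
\item[{[11]}] H.B.Lawson, M.-L.Michelsohn, {\bf Spin Geometry} (Princeton U.P., 1989), Chapter I
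\item[{[12]}] R.Slansky, Phys. Rep. {\bf 79} (1981) 1
\item[{[13]}] T.N.Bailey, M.G.Eastwood, A.R.Gover, Rocky Mountain J. Math. {\bf 24} (1994) 1191
\item[{[14]}] R.Bott, J.Milnor, Bull. Amer. Math. Soc. {\bf 64} (1958) 87
\end{description}
\end{document}
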